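\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of the variational formula]{A short proof of the
variational formula for the time constant of first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
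We give a short proof of Krishnan's variational formula for the time constant
of first-passage percolation on $\Z^d$ with stationary-ergodic weights. We
average differences of tilted passage times over a cube of endpoints, and
place the cube where its expected cost is nearly minimal. Every weak limit of
these averages, as the cube grows, is a minimizer. The proof uses no shape
theorem and no ergodic theorem, and it extends to weights that are only
stationary, nonnegative and integrable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the first-passage percolation model of Hammersley and Welsh~\cite{HW}, each
edge of $\Z^d$ takes a random time to cross. Let
$A=\{\pm e_1,\ldots,\pm e_d\}$, and write $\tau(x,\alpha,\w)$ for the time
needed to step from $x$ to $x+\alpha$, where $\alpha\in A$. The passage time
$T(x,y)$ is the infimum, over nearest-neighbor paths from $x$ to $y$, of the
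sum of these weights. Put $T(x)=T(x,0)$. The \emph{time constant} and its dual
norm, the \emph{effective Hamiltonian}, are
\begin{equation}\label{eq:def}
  m(x)=\lim_{n\to\infty}\frac{T([nx])}{n},
  \qquad H(p)=\sup_{m(x)=1}p\cdot x,
\end{equation}
where $[nx]$ is a lattice point closest to $nx$.

Krishnan~\cite{Kr} expressed $H(p)$ as a minimum over random functions with
stationary, mean-zero derivatives. We prove his formula, including the
existence of a minimizer, from the triangle inequality and weak compactness in
$L^2$.

\subsection{The Formula as a Domination Problem}
For $p\in\R^d$ and $c\ge0$, define the \emph{tilted passage time}
\begin{equation}\label{eq:rho}
  \rho_c(x,y)=c\,T(x,y)+p\cdot(y-x).
\end{equation}
It satisfies the triangle inequality, but it can be negative. Say that a
function $\phi$ on $\Z^d$ is \emph{dominated} by $\rho$ if
\[
  \phi(x)-\phi(y)\le\rho(x,y)\qquad\text{for all }x,y\in\Z^d.
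\]
Once the definitions are unwound, the formula says that $\rho_c$ dominates a
function with stationary, mean-zero derivative if and only if $\E\rho_c\ge0$.
Necessity follows by taking expectations. For sufficiency, note that
$\rho_c(\,\cdot\,,v)$ is dominated for each endpoint $v$. Averaging over $v$
in a large cube makes the derivative nearly stationary, wherever the cube
lies. This leaves the position of the cube free, and we use it to make the
mean vanish.

\subsection{Background on the Formula}
The formula is a lattice counterpart of one of Lions and
Souganidis~\cite{LS03,LS05} for Hamilton--Jacobi equations, and the proof
in~\cite{Kr} adapts their method. It homogenizes a finite-horizon control
problem, using Boivin's shape theorem~\cite{Bo} and a uniform ergodic theorem
for cocycles. A comparison principle then gives one inequality. A discounted
control problem, an Abelian theorem and a weak limit give the other.

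Shorter proofs of related formulas are known. In the continuum, Davini and
Siconolfi~\cite{DS} argue with random semidistances and their stable norms.
Our reformulation by domination is standard in their metric approach.
Rassoul-Agha, Sepp\"al\"ainen and Yilmaz~\cite{RSY} gave a short proof of the
cocycle formula for the free energy of a random walk in a random potential.
Georgiou, Rassoul-Agha and Sepp\"al\"ainen~\cite{GRS} treated zero
temperature, for paths of fixed length. Janjigian, Nurbavliyev and
Rassoul-Agha~\cite{JNR} allowed paths of any length, and deduced a cocycle
formula for $m$ itself from a shape theorem. Section~\ref{sec:other} compares
this line of argument with ours.

\section{Main Results}

\subsection{Notation}
The group $\Z^d$ acts on a probability space $(\W,\mathcal F,\Prob)$ by
measure-preserving maps $V^z$. The weights are \emph{stationary}:
$\tau(x+z,\alpha,\w)=\tau(x,\alpha,V^z\w)$. We write
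$\D_\alpha\phi(x)=\phi(x+\alpha)-\phi(x)$, denote the $\ell^1$ norm by
$|\cdot|_1$, and often omit $\w$. An \emph{$n$-cube} is a translate of
$\{1,\ldots,n\}^d$ in $\Z^d$.

\subsection{Main Results}
The hypotheses of~\cite{Kr} are that the action is (totally) ergodic, that
$\tau(x,\alpha)=\tau(x+\alpha,-\alpha)$, and that $a\le\tau\le b$ almost
surely for constants $0<a\le b<\infty$. After removing an invariant null set,
we may assume that the bounds hold everywhere. In this setting the limit $m$
in~\eqref{eq:def} exists almost surely and is a deterministic norm. This
standard consequence of Kingman's theorem~\cite{Ki} is needed only to state
the result. The proof works with expected passage times throughout.

Let $S$ be the set of measurable $\phi\colon\Z^d\times\W\to\R$ such that, for
all $x,z\in\Z^d$ and $\alpha\in A$,
\begin{equation}\label{eq:S}
\begin{gathered}
  \D_\alpha\phi(x+z,\w)=\D_\alpha\phi(x,V^z\w),\\
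  \D_\alpha\phi(0)\in L^\infty(\W),\qquad \E[\D_\alpha\phi(0)]=0.
\end{gathered}
\end{equation}
The discrete Hamiltonian is
\[
  \Ham(\phi,p,x,\w)=\max_{\alpha\in A}
  \frac{-\D_\alpha\phi(x,\w)-p\cdot\alpha}{\tau(x,\alpha,\w)}.
\]

\begin{theorem}[Krishnan~\cite{Kr}]\label{thm:main}
For every $p\in\R^d$,
\begin{equation}\label{eq:formula}
  H(p)=\inf_{\phi\in S}\ \esssup_{\w\in\W}\ \sup_{x\in\Z^d}\Ham(\phi,p,x,\w),
\end{equation}
and the infimum is attained.
\end{theorem}

\begin{remark}
Since $\Ham(\phi,p,x,\w)=\Ham(\phi,p,0,V^x\w)$, one may take $x=0$
in~\eqref{eq:formula} in place of the supremum. The same identity shows that
$\sup_x\Ham$ is invariant, and so almost surely constant by ergodicity.
\end{remark}

The same proof gives a statement without ergodicity, symmetry or bounds on the
weights. Define $S^1$ like $S$, with $L^1$ in place of $L^\infty$.

\begin{theorem}\label{thm:L1}
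Let the weights be stationary, nonnegative and integrable. For $x\in\Z^d$ put
$m(x)=\lim_n\E T(nx)/n$. For $p\in\R^d$ and $c\ge0$, the following are
equivalent.
\begin{enumerate}
\item $p\cdot x\le c\,m(x)$ for all $x\in\Z^d$.
\item There is a $\phi\in S^1$ such that, almost surely,
  $-\D_\alpha\phi(x)-p\cdot\alpha\le c\,\tau(x,\alpha)$ for all $x\in\Z^d$ and
  $\alpha\in A$.
\end{enumerate}
\end{theorem}

\section{Discussion}

\subsection{Other Proofs}\label{sec:other}
The shortest earlier route to Theorem~\ref{thm:main} that we know is obtained
by specializing the ideas of~\cite{DS,RSY,JNR}. For $c>H(p)$ one sets
$u(x)=\inf_v\rho_c(x,v)$, which is stationary and dominated provided it is
finite. Three things must then be done.
\begin{enumerate}
\item Show that $u$ is finite. This calls for an almost sure lower bound on
  $T(0,v)$ in all directions at once, which comes from the shape theorem.
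\item Show that $\D u$ has mean zero, although $u$ is not known to be
  integrable.
\item Take a weak limit as $c\downarrow H(p)$ to obtain a minimizer.
\end{enumerate}
Of these steps we keep only the weak limit. We minimize \emph{after} taking
expectations, so the infimum is over nonnegative numbers and is trivially
finite. All our approximations are finite sums of bounded random variables,
and we work at $c=H(p)$ from the start.

\subsection{More General Edge Weights}
In~\cite{Kr} it is asked whether unbounded weights and zero weights can be
allowed. The formula of~\cite{JNR} allows them under the hypotheses of the
shape theorem proved there. Theorem~\ref{thm:L1} also applies when the almost
sure shape theorem is false. For example, let $d\ge2$ and
$\tau(x,\alpha)=w_x+w_{x+\alpha}$, where the $w_x\ge1$ are i.i.d.\ with
$\E w_0<\infty=\E w_0^d$. Then $T(x)\ge w_x$ for $x\neq0$, and the
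Borel--Cantelli lemma gives $\limsup_{|x|_1\to\infty}T(x)/|x|_1=\infty$ almost
surely.

\subsection{Busemann Functions}
Averaging differences of passage times to gain stationarity is an old idea.
It appears in the proofs of the subadditive ergodic theorem by
Kingman~\cite{Ki} and Liggett~\cite{Li}, and Proposition~\ref{prop:cube} below
can be read as a $\Z^d$ version of Kingman's decomposition. The idea was
developed for first-passage percolation by Garet and Marchand~\cite{GM},
Gou\'er\'e~\cite{Go} and Hoffman~\cite{Ho}. An average along a line
telescopes, which identifies the mean in one direction. Damron and
Hanson~\cite{DH} identified the whole mean vector by using passage times to
lines together with the shape theorem; see~\cite{GJR} for a general version.
Averaging over a box of translates was used for a different purpose by
Benjamini, Kalai and Schramm~\cite{BKS}.

The step that is new here, to our knowledge, is to prescribe the mean by
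choosing a nearly minimizing cube. Our limit need not make $\Ham$ constant in
$x$, so we make no claim about correctors or geodesics. Nor do we revisit the
algorithm in the second part of~\cite{Kr}.

\section{Outline of Proof}

\noindent\textbf{Step 1. Reformulation.}
Fix $p$. Each side of~\eqref{eq:formula} can be described through the tilted
passage time~\eqref{eq:rho}.

\begin{lemma}\label{lem:reform}
Let $c\ge0$.
\begin{enumerate}
\item[(a)] $H(p)\le c$ if and only if $\E\rho_c(x,y)\ge0$ for all
  $x,y\in\Z^d$.
\item[(b)] For any $\phi$ and $\w$, we have $\sup_x\Ham(\phi,p,x,\w)\le c$ if
  and only if $\phi(\,\cdot\,,\w)$ is dominated by
  $\rho_c(\,\cdot\,,\cdot\,,\w)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 2. Averaging over a nearly minimizing cube.}
This is the main step.

\begin{prop}\label{prop:cube}
Let $\rho\colon\Z^d\times\Z^d\times\W\to\R$ be measurable and let $L<\infty$.
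Suppose that for all $x,y,z\in\Z^d$ and $\w\in\W$,
\begin{align*}
  \rho(x+z,y+z,\w)&=\rho(x,y,V^z\w), & \rho(x,z)&\le\rho(x,y)+\rho(y,z),\\
  |\rho(x,y)|&\le L|x-y|_1, & \E\rho(x,y)&\ge0.
\end{align*}
Then some $\phi\in S$ is almost surely dominated by $\rho$.
\end{prop}

\noindent\textbf{Step 3. The two bounds.}
Taking expectations in the domination inequality bounds $H(p)$ from above.
Proposition~\ref{prop:cube} supplies a function that attains the bound.

\section{Proof of the Variational Formula}

\subsection{Step 1: Reformulation}

\begin{proof}[Proof of Lemma~\ref{lem:reform}]
(a) By stationarity, $\E\rho_c(x,y)=c\,\E T(x-y)-p\cdot(x-y)$. So
$\E\rho_c\ge0$ means that
\begin{equation}\label{eq:mean}
  p\cdot x\le c\,\E T(x)\qquad\text{for all }x\in\Z^d.
\end{equation}
For $x\in\Z^d$, bounded convergence gives $m(x)=\lim_n\E T(nx)/n$. The triangle
inequality and stationarity give $\E T(nx)\le n\,\E T(x)$, so
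$m(x)\le\E T(x)$. Thus $H(p)\le c$ implies~\eqref{eq:mean}. Conversely, apply
\eqref{eq:mean} to $nx$ and let $n\to\infty$ to get $p\cdot x\le c\,m(x)$ on
$\Z^d$. This extends to $\R^d$ by homogeneity and continuity, so $H(p)\le c$.

(b) The inequality $\sup_x\Ham\le c$ says that
\begin{equation}\label{eq:edge}
  \phi(x)-\phi(x+\alpha)\le c\,\tau(x,\alpha)+p\cdot\alpha
  \qquad\text{for all }x\in\Z^d,\ \alpha\in A.
\end{equation}
Summing~\eqref{eq:edge} along a path from $x$ to $y$ and taking the infimum
over paths gives $\phi(x)-\phi(y)\le\rho_c(x,y)$. The converse holds because
$T(x,x+\alpha)\le\tau(x,\alpha)$.
\end{proof}

\subsection{Step 2: Averaging over a nearly minimizing cube}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Give each $n$-cube $Q$ the cost $J(Q)=n^{-d}\sum_{v\in Q}\E\rho(0,v)$. Costs
are nonnegative, so we can choose an $n$-cube $Q_n$ whose cost is within $1/n$
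of the infimum over all $n$-cubes. Define
\[
  \phi_n(x,\w)=\frac1{n^d}\sum_{v\in Q_n}
  \bigl(\rho(x,v,\w)-\rho(0,v,\w)\bigr).
\]
Then $\phi_n(0)=0$, and for all $x,y\in\Z^d$ and $\alpha\in A$,
\begin{gather}
  \phi_n(x)-\phi_n(y)\le\rho(x,y),\label{eq:one}\\
  \E\phi_n(x)=J(Q_n-x)-J(Q_n)\ge-1/n,\label{eq:two}\\
  |\D_\alpha\phi_n(x,\w)-\D_\alpha\phi_n(0,V^x\w)|\le 2L|x|_1/n.
  \label{eq:three}
\end{gather}
Here \eqref{eq:one} is the triangle inequality, and \eqref{eq:two} follows
from stationarity and the choice of $Q_n$. The two terms in~\eqref{eq:three}
are the averages of the same function
\[
  v\mapsto\rho(x+\alpha,v,\w)-\rho(x,v,\w)
\]
over $Q_n$ and over $Q_n+x$. This function is bounded in absolute value by
$L$, by the triangle inequality, and the symmetric difference of the two cubes
has at most $2|x|_1n^{d-1}$ points. This proves~\eqref{eq:three}.

By~\eqref{eq:one}, $|\phi_n(x)|\le L|x|_1$. So along a diagonal subsequence,
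$\phi_n(x)$ converges weakly in $L^2(\W)$ for every $x$. Call the limit
$\phi(x)$, with $\phi(0)=0$. Weak limits preserve almost sure inequalities,
and they commute with expectation and with composition by $V^x$. Hence
$\E\phi(x)\ge0$ for all $x$, and outside one null set, $\phi$ is dominated by
$\rho$ and
\[
  \D_\alpha\phi(x,\w)=\D_\alpha\phi(0,V^x\w)\qquad\text{for all }x,\alpha.
\]
Set $\phi=0$ on all translates of that null set. The last identity then holds
for every $\w$, which gives the stationarity in~\eqref{eq:S}. Domination gives
$|\D_\alpha\phi|\le L$. Finally,
\[
  0\le\E\phi(\alpha)=\E[\D_\alpha\phi(0)]=\E[\D_\alpha\phi(-\alpha)]
  =-\E\phi(-\alpha)\le0.
\]
So the derivative has mean zero, and $\phi\in S$.
\end{proof}

\subsection{Step 3: The two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\in S$ and $c=\esssup_\w\sup_x\Ham(\phi,p,x,\w)<\infty$. The numerator
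in $\Ham$ changes sign when an edge is reversed, so $c\ge0$. By
Lemma~\ref{lem:reform}(b), $\phi$ is almost surely dominated by $\rho_c$. Since
$\phi(x)-\phi(y)$ is a finite sum of mean-zero derivatives,
\begin{equation}\label{eq:easy}
  0=\E[\phi(x)-\phi(y)]\le\E\rho_c(x,y).
\end{equation}
Lemma~\ref{lem:reform}(a) gives $H(p)\le c$.

Now take $c=H(p)$. Then $\E\rho_c\ge0$ by Lemma~\ref{lem:reform}(a), and
$\rho_c$ inherits the other hypotheses of Proposition~\ref{prop:cube} from
$T$, with $L=cb+|p|_1$. So some $\phi\in S$ is almost surely dominated by
$\rho_c$. By Lemma~\ref{lem:reform}(b), $\sup_x\Ham(\phi,p,x,\w)\le H(p)$
almost surely.
\end{proof}

\section{Proof for Integrable Weights}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Each $T(x,y)$ is integrable, since it is at most the weight of a fixed path.
The sequence $\E T(nx)$ is subadditive in $n$, so $m(x)$ exists and is at most
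$\E T(x)$. As in the proof of Lemma~\ref{lem:reform}, statement (1) is
equivalent to $\E\rho_c\ge0$, and the inequalities in (2), which
are~\eqref{eq:edge}, are equivalent to domination by $\rho_c$. Thus (2)
implies (1) by~\eqref{eq:easy}.

For the converse, repeat the proof of Proposition~\ref{prop:cube} with
$\rho=\rho_c$, replacing $L|x-y|_1$ by the integrable random variable
$G(x,y)=|\rho(x,y)|+|\rho(y,x)|$. Inequalities \eqref{eq:one}
and~\eqref{eq:two} are unchanged. The right side of~\eqref{eq:three} becomes
$2G(x,x+\alpha)|x|_1/n$, which tends to zero in $L^1$. Also
$|\phi_n(x)|\le G(0,x)$. By the Dunford--Pettis theorem, a sequence bounded in
absolute value by one integrable function has a subsequence that converges
weakly in $L^1$. We may therefore take the weak limits in $L^1$, and the rest
of the argument gives a $\phi\in S^1$ that is almost surely dominated by
$\rho_c$.
\end{proof}

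\begin{thebibliography}{99}

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, First passage percolation
has sublinear distance variance, \emph{Ann. Probab.} 31 (2003), 1970--1978.

\bibitem{Bo} D.~Boivin, First passage percolation: the stationary case,
\emph{Probab. Theory Related Fields} 86 (1990), 491--499.

\bibitem{DH} M.~Damron and J.~Hanson, Busemann functions and infinite geodesics
in two-dimensional first-passage percolation, \emph{Comm. Math. Phys.} 325
(2014), 917--963.

\bibitem{DS} A.~Davini and A.~Siconolfi, Metric techniques for convex
stationary ergodic Hamiltonians, \emph{Calc. Var. Partial Differential
Equations} 40 (2011), 391--421.

\bibitem{GM} O.~Garet and R.~Marchand, Coexistence in two-type first-passage
percolation models, \emph{Ann. Appl. Probab.} 15 (2005), 298--330.

\bibitem{GRS} N.~Georgiou, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Variational
formulas and cocycle solutions for directed polymer and percolation models,
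\emph{Comm. Math. Phys.} 346 (2016), 741--779.

\bibitem{Go} J.-B.~Gou\'er\'e, Shape of territories in some competing growth
models, \emph{Ann. Appl. Probab.} 17 (2007), 1273--1305.

\bibitem{GJR} S.~Groathouse, C.~Janjigian and F.~Rassoul-Agha, Existence of
generalized Busemann functions and Gibbs measures for random walks in random
potentials, arXiv:2306.17714.

\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh, First-passage percolation,
subadditive processes, stochastic networks, and generalized renewal theory, in
\emph{Bernoulli--Bayes--Laplace Anniversary Volume}, Springer, 1965, 61--110.

\bibitem{Ho} C.~Hoffman, Geodesics in first passage percolation, \emph{Ann.
Appl. Probab.} 18 (2008), 1944--1969.

\bibitem{JNR} C.~Janjigian, S.~Nurbavliyev and F.~Rassoul-Agha, A shape theorem
and a variational formula for the quenched Lyapunov exponent of random walk in
a random potential, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58
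(2022); arXiv:2006.10871.

\bibitem{Ki} J.~F.~C.~Kingman, The ergodic theory of subadditive stochastic
processes, \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{Kr} A.~Krishnan, Variational formula for the time constant of
first-passage percolation, \emph{Comm. Pure Appl. Math.} 69 (2016),
1984--2012; arXiv:1311.0316.

\bibitem{Li} T.~M.~Liggett, An improved subadditive ergodic theorem,
\emph{Ann. Probab.} 13 (1985), 1279--1285.

\bibitem{LS03} P.-L.~Lions and P.~E.~Souganidis, Correctors for the
homogenization of Hamilton--Jacobi equations in the stationary ergodic setting,
\emph{Comm. Pure Appl. Math.} 56 (2003), 1501--1524.

\bibitem{LS05} P.-L.~Lions and P.~E.~Souganidis, Homogenization of ``viscous''
Hamilton--Jacobi equations in stationary ergodic media, \emph{Comm. Partial
Differential Equations} 30 (2005), 335--375.

\bibitem{RSY} F.~Rassoul-Agha, T.~Sepp\"al\"ainen and A.~Yilmaz, Variational
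formulas and disorder regimes of random walks in random potentials,
\emph{Bernoulli} 23 (2017), 405--431.

\end{thebibliography}

\end{document}
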